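\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\Hh}{\mathcal H}
\newcommand{\trL}{\operatorname{tr}_\Lambda}
\newcommand{\dimL}{\operatorname{dim}_\Lambda}
\newcommand{\indL}{\operatorname{ind}_\Lambda}
\newcommand{\indtwo}{\operatorname{ind}_{L^2,\Lambda}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\ran}{\operatorname{range}}
\newcommand{\dom}{\operatorname{Dom}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ch}{\operatorname{Ch}}
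\newcommand{\AS}{\operatorname{AS}}

\title{A short proof of the Atiyah--Patodi--Singer\\ signature formula for measured foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Consider a compact manifold $X_0$ with an oriented foliation transverse to its boundary and a holonomy invariant transverse measure $\Lambda$. Attaching a cylinder gives a foliated manifold $(X,\F)$. We give short proofs of two theorems of Antonini. The first is the index formula
\[
\indtwo(D^+)=\langle\hat A(T\F)\Ch(E/S),C_\Lambda\rangle+\tfrac12\big[\eta_\Lambda(D^{\F_\partial})-h^+_\Lambda+h^-_\Lambda\big]
\]
for a leafwise Dirac operator, with no assumption on the spectrum of the boundary operator. We add the sign of the boundary operator to $D^+$ along the cylinder and compute one trace.

\noindent The second says that the analytic, Hodge and de Rham signatures are all equal to
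\[
\langle \mathrm L(T\F),C_\Lambda\rangle+\tfrac12\,\eta_\Lambda(D^{\F_\partial}).
\]
We show that extension by zero maps relative $L^2$ cohomology onto a dense subspace of the harmonic forms. Neither proof uses elliptic boundary value problems, long exact sequences or the large time behaviour of the heat kernel on $X$.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

The signature of a closed oriented Riemannian manifold of dimension $4k$ can be computed in several ways.
\begin{itemize}
\item The \underline{de Rham signature} uses the form $\int\omega\wedge\bar\omega'$ on cohomology in degree $2k$.
\item The \underline{Hodge signature} uses the same form on harmonic $2k$-forms.
\item The \underline{analytic signature} is the index of $d+d^*$, graded by chirality.
\end{itemize}
Hodge theory identifies the three numbers, and Hirzebruch's theorem evaluates them as the integral of the $\mathrm L$-form. With von Neumann dimensions in place of ordinary ones, the same is true for Galois coverings, by Atiyah \cite{At}, and for measured foliations, by Connes \cite{Co}.

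\medskip
\noindent For a manifold with boundary, Atiyah, Patodi and Singer \cite{APS} attach a cylinder and work with $L^2$ harmonic forms. Their formula contains an additional term, the eta invariant of the boundary operator. Their argument uses the fact that the nonzero spectrum of this operator stays away from zero, and this fails in general for coverings and foliations.

Ramachandran \cite{Ra} proved the index formula for the spectral boundary problem in both settings. Br\"uning and Lesch \cite{BL} indicate a simpler route to his theorem for coverings, through their theory of boundary value problems. For coverings with cylindrical ends, Vaillant \cite{Va} computed the $L^2$ index, and L\"uck and Schick \cite{LS} identified the harmonic signature with the de Rham signature. Antonini \cite{An} (see also \cite{An1,An2}) extended these last two results to foliations. His theorems are the subject of this paper. The terms in them are defined in the sections below.

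\begin{mainthm}\label{T1}
The $L^2$ kernels of $D^\pm$ and the spaces of extended solutions have finite $\Lambda$-dimension, and
\[
\indtwo(D^+)=\langle\hat A(T\F)\Ch(E/S),C_\Lambda\rangle+\tfrac12\big[\eta_\Lambda(D^{\F_\partial})-h^+_\Lambda+h^-_\Lambda\big].
\]
Moreover $h^+_\Lambda+h^-_\Lambda=\dimL\Ker D^{\F_\partial}$.
\end{mainthm}

\begin{mainthm}\label{T2}
Suppose that the leaves have dimension $4k$, and let $D$ be the signature operator. Then
\[
\sigma_{\Lambda,\mathrm{dR}}=\sigma_{\Lambda,\mathrm{Hodge}}=\sigma_{\Lambda,\mathrm{an}}
=\langle \mathrm L(T\F),C_\Lambda\rangle+\tfrac12\,\eta_\Lambda(D^{\F_\partial}).
\]
\end{mainthm}

The proof of Theorem \ref{T1} in \cite{An} follows \cite{Va}. It needs a two-parameter perturbation of $D$, a splitting principle for the essential spectrum, heat kernel estimates along the cylinder, and eta invariants of the perturbed operators. The proof of Theorem \ref{T2} there follows \cite{LS}. It also needs elliptic boundary value problems on the leaves and a weakly exact long sequence in $L^2$ cohomology.

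We use none of these, and we quote no global index theorem. Our inputs are the basic properties of Connes' trace, listed in Section \ref{s:vN}, and the four standard facts about complete manifolds listed in the Appendix. One of the four is the local index theorem. We now describe the steps and their antecedents.

\medskip
\noindent{\bf Analysis of the Dirac operator.}
On the cylinder $D^+=\partial_r+B$. Far out, we replace $B$ by $B+\sgn B$. This opens a spectral gap and multiplies the relevant solutions by a scalar function, so there is no perturbation parameter to remove afterwards. Perturbing the boundary operator to an invertible one is a familiar device \cite{MP,Va}; the simplification comes from this particular choice. Small spectral values of $B$ are then handled once, by passing to subspaces of small codimension. That idea is taken from \cite{Va,LS}.

\medskip
\noindent{\bf The parametrix and the index formula.}
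We glue an interior parametrix to the exact inverse on the cylinder and apply Atiyah's trace formula \cite{At}. The closest earlier argument is that of Hochs, Wang and Wang \cite{HWW}. They use a parametrix of this shape for proper group actions, assuming that zero is outside the spectrum of $B$ or isolated in it. The underlying patching goes back to \cite{APS}, and a related trace computation is central in \cite{Me}. We take an interior parametrix of finite propagation, in the manner of \cite{CGT,Roe}, which makes the computation exact.

\medskip
\noindent{\bf The signature formula.}
Green's formula for $d-d^*$ gives $h^+_\Lambda=h^-_\Lambda$. This is a version of the duality argument of \cite{APS}. For the de Rham signature, \cite{LS,An} restrict harmonic forms to $X_0$ and compare images in absolute cohomology. We use instead the classical map in the other direction, extension by zero. It visibly preserves the intersection form, and an explicit primitive shows that its range is dense.

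\section{Geometric setting}\label{s:geom}

Let $X_0$ be a compact manifold with boundary $Y$. It carries a smooth oriented foliation of even dimension, transverse to $Y$, and a holonomy invariant transverse Radon measure $\Lambda$. Fix a leafwise metric and a Hermitian leafwise Clifford bundle $E=E^+\oplus E^-$, graded by chirality and equipped with a Clifford connection. All data are products on a collar $Y\times(-3\ell,0]$. We extend them by translation to
\[
X=X_0\cup\big(Y\times[0,\infty)\big),
\]
and write $\F$ for the extended foliation and $\F_\partial$ for the foliation of $Y$. For Theorem \ref{T1} a product structure on $Y\times[0,\infty)$ is enough, since one may enlarge $X_0$ by a piece of the cylinder.

Let $r$ be the normal coordinate and put $X_b=X_0\cup(Y\times[0,b])$. A function of $r$ that is constant near $-3\ell$ is regarded as a function on $X$. For a leaf $L$ of $\F$ put $L^0=L\cap X_0$ and $\partial L=L\cap Y$. Both $L$ and $\partial L$ are complete. The latter may be empty, noncompact or disconnected; its components are leaves of $\F_\partial$.

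Where $r>-3\ell$, the leafwise Dirac operator is $D=c(dr)\partial_r+D_Y$, with $D_Y$ tangential. There we identify $E^-$ with $E^+$ by $c(dr)$, and we let
\[
B=D^{\F_\partial}=c(dr)^{-1}D_Y
\]
act on $L^2(\partial L)=L^2(\partial L;E^+)$. Then
\begin{equation}\label{e:D}
D^\pm=\pm\partial_r+B .
\end{equation}
These are the sign conventions of \cite{An}.

Integrating leafwise volume against $\Lambda$ gives Radon measures $m$ on $X$ and $m_Y$ on $Y$, with $m=m_Y\otimes dr$ on the cylinder. If the top degree part of a leafwise form $\omega$ is $\omega_0\,d\mathrm{vol}$, its pairing with the Ruelle--Sullivan current is $\langle\omega,C_\Lambda\rangle=\int_{X_0}\omega_0\,dm$. We abbreviate
\[
\AS=\langle\hat A(T\F)\Ch(E/S),C_\Lambda\rangle .
\]
On the cylinder this characteristic form is pulled back from $Y$, so its top degree part vanishes there.

\section{Von Neumann algebras, foliations and index theory}\label{s:vN}

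\subsection{Random Hilbert spaces}

We work with the equivalence relation of $\F$. A \emph{random Hilbert space} is a measurable field $L\mapsto H_L$ isomorphic to a subfield of a countable sum of copies of $L\mapsto L^2(L)$. A \emph{random operator} is an essentially bounded measurable field of operators. Both are taken modulo $\Lambda$-null sets of leaves. We use the following facts from \cite{Co}; see also \cite{MS}.
\begin{itemize}
\item The random operators on $H$ form a von Neumann algebra with a faithful normal semifinite trace $\trL$. The trace is compatible with subfields, direct sums and isomorphisms. One puts $\dimL H=\trL 1_H$.
\item Polar decomposition gives, for every random operator $A:H\to H'$,
\begin{equation}\label{e:rank}
\dimL(\Ker A)^\perp=\dimL\overline{\ran A}.
\end{equation}
In particular $\dimL H\le\dimL H'$ if $A$ is injective.
\item If a random operator $A$ on $L^2(L;E)$ has a measurable kernel, then
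\begin{equation}\label{e:HS}
\trL(AA^*)=\int_X\int_{L_x}|A(x,y)|^2\,dy\,dm(x),
\end{equation}
where $L_x$ is the leaf through $x$.
\end{itemize}
The fields that occur below are built from leafwise differential operators by functional calculus, kernels, closures of ranges, integration in $r$ and strong limits. These operations preserve measurability.

We regard $L^2(L^0)$ as a subfield of $L^2(L)$. We do the same for $L^2(\partial L)$, using sections supported in $0\le r\le1$ and constant in $r$ there. By \eqref{e:HS}, the inherited traces integrate kernels against $m|_{X_0}$ and $m_Y$. They therefore agree with the traces of the foliations of $X_0$ and $Y$.

Let $\mu(I)=\trL\chi_I(B)$ be the spectral measure of $B$, and put $h=\mu(\{0\})=\dimL\Ker B$. By (A2) in the Appendix, $\int(1+\lambda^2)^{-2N}d\mu<\infty$ for some $N$. In particular $\mu$ is finite on bounded sets.

A bounded Borel family $A_\lambda$ of operators on $L^2(\R)$ defines, by the spectral theorem, a random operator $A_B$ on $L^2(\partial L)\otimes L^2(\R)$. Summing diagonal entries in an orthonormal basis of $L^2(\R)$ gives
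\begin{equation}\label{e:tensor}
\trL|A_B|=\int\Tr|A_\lambda|\,d\mu(\lambda),\qquad \trL A_B=\int\Tr A_\lambda\,d\mu(\lambda).
\end{equation}
The second formula holds whenever the first quantity is finite.

\subsection{The index as a difference of traces}

The following lemma and its proof are due to Atiyah \cite{At}.

\begin{lem}\label{l:At}
Let $T$ be a measurable field of closed densely defined operators, and let $Q$ be a random operator with range in $\dom T$. Suppose that $QT=1-S_+$ on $\dom T$ and $TQ=1-S_-$, where $S_\pm$ are $\Lambda$-trace class. Then $\Ker T$ and $\Ker T^*$ have finite dimension, and
\[
\indL T:=\dimL\Ker T-\dimL\Ker T^*=\trL S_+-\trL S_- .
\]
\end{lem}

\begin{proof}
Let $N_+$ and $N_-$ be the projections onto $\Ker T$ and $\Ker T^*$. Then $S_+N_+=N_+$ and $N_-S_-=N_-$, so both have finite trace. Put $P_n=\chi_{[1/n,n]}(T^*T)$ and $P_n'=\chi_{[1/n,n]}(TT^*)$. The operator $T$ is an isomorphism from $\ran P_n$ to $\ran P_n'$. Since $TS_+=S_-T$ on $\dom T$, this isomorphism conjugates $P_nS_+P_n$ to $P'_nS_-P'_n$. Hence $\trL(P_nS_+)=\trL(P_n'S_-)$. Letting $n\to\infty$ gives $\trL S_+-\trL N_+=\trL S_--\trL N_-$.
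\end{proof}

\section{Analysis of the Dirac operator}\label{s:dirac}

\subsection{The perturbation}

Put $\theta=\max(r-4,0)$, and let $w=\theta'$ be the characteristic function of $\{r>4\}$. Let $\sgn_+$ and $\sgn_-$ be the two versions of the sign function with $\sgn_\pm(0)=\pm1$. Define
\[
T_\pm=D^++w\sgn_\pm(B).
\]
The added term is bounded. Thus $T_\pm$ is closed on $\dom D^+$, and $T_\pm^*=D^-+w\sgn_\pm(B)$.

Represent $B$ as multiplication by a real function $\lambda$ on a measure space. Let $s$ be a weak solution of $D^\pm s=0$ that is square integrable on every $L\cap X_b$. By (A1), we may test the equation against products of a function of $r$ with any element of $\dom B$. On each spectral subspace $|\lambda|\le n$ we then have an ordinary differential equation with bounded coefficients. Therefore
\begin{equation}\label{e:ode}
s(r)=e^{\mp r\lambda}s(0),\qquad r>-3\ell .
\end{equation}
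The function $r\mapsto|s(r)|^2$ is pointwise convex, so it is bounded by its local averages. Hence every $s(r)$ lies in $L^2(\partial L)$. In the same way, with $\sgn$ denoting either version,
\begin{equation}\label{e:ode2}
\big(D^\pm+w\sgn(B)\big)u=0\quad\Longrightarrow\quad u(r)=e^{\mp(r\lambda+\theta(r)\sgn\lambda)}u(0).
\end{equation}

\subsection{Extended solutions}

\begin{dfn}
The space $\E^\pm$ of \emph{extended solutions} consists of the solutions of $D^\pm s=0$ such that $e^{-a\theta}s\in L^2$ for every $a>0$. Its dimension is measured in any one of the norms $\|e^{-a\theta}s\|$. One sets
\[
h_\Lambda^\pm=\dimL\E^\pm-\dimL\Ker_{L^2}D^\pm,\qquad
\indtwo(D^+)=\dimL\Ker_{L^2}D^+-\dimL\Ker_{L^2}D^- .
\]
\end{dfn}

By \eqref{e:ode}, a solution is extended exactly when $s(0)$ is supported in $\{\pm\lambda\ge0\}$. In that case
\[
s(r)=e^{-r|B|}s(0)\longrightarrow s_\infty:=\chi_{\{0\}}(B)s(0)\quad\text{in }L^2(\partial L)\text{ as }r\to\infty.
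\]
The norm $\|s(r)\|$ is nonincreasing, so $\ell\|s(0)\|^2\le\|s\|^2_{L^2(L^0)}$. It follows that on $\E^\pm$ each weighted norm is equivalent to $\|s\|_{L^2(L^0)}$, uniformly in the leaf. It also follows that $s\mapsto s(0)$ is bounded. For $\epsilon>0$ put
\[
\E_0^\pm=\{s\in\E^\pm:s_\infty=0\},\qquad
\E_\epsilon^\pm=\{s\in\E^\pm:\chi_{(-\epsilon,\epsilon)}(B)s(0)=0\}.
\]

\begin{prop}\label{p:ker}
Multiplication by $e^{\theta}$ gives isomorphisms
\[
\Ker T_+\cong\E^+,\qquad \Ker T_+^*\cong\E_0^-,\qquad \Ker T_-\cong\E_0^+,\qquad \Ker T_-^*\cong\E^- .
\]
In particular $\E^\pm$ is complete in the weighted norms and is a random Hilbert space.
\end{prop}

\begin{proof}
A solution $u$ as in \eqref{e:ode2} is square integrable if and only if $u(0)$ is supported in $\{\sgn\lambda=\pm1\}$. For a section with this spectral support on the cylinder, $w\sgn(B)u=\pm wu$, and so
\[
D^\pm(e^\theta u)=e^\theta(D^\pm\pm w)u=e^\theta\big(D^\pm+w\sgn(B)\big)u .
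\]
Thus $e^\theta$ identifies the kernel with the extended solutions for which $s(0)$ is supported in $\{\sgn\lambda=\pm1\}$. The identification is isometric for the norm $\|e^{-\theta}s\|$. The space obtained is $\E^\pm$ if $\sgn0=\pm1$, and $\E_0^\pm$ otherwise.
\end{proof}

\begin{prop}\label{p:dense}
We have $\dimL\Ker_{L^2}D^\pm=\dimL\E^\pm_0$. If this number is finite, then $\bigcup_{\epsilon>0}\E_\epsilon^\pm$ is $L^2$-dense in $\Ker_{L^2}D^\pm$ for almost every leaf.
\end{prop}

\begin{proof}
Elements of $\E^\pm_\epsilon$ satisfy $\|s(r)\|\le e^{-\epsilon r}\|s(0)\|$ for $r\ge0$. On this space the $L^2$ norm is therefore equivalent to the weighted norms, and we have bounded inclusions
\[
\E^\pm_\epsilon\subset\Ker_{L^2}D^\pm\subset\E^\pm_0 .
\]
Let $I_\epsilon=\{0<|\lambda|<\epsilon\}$. Then $\E_\epsilon^\pm$ is the kernel of the map $s\mapsto\chi_{I_\epsilon}(B)s(0)$ on $\E_0^\pm$. By \eqref{e:rank},
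\[
\dimL\E^\pm_\epsilon\le\dimL\Ker_{L^2}D^\pm\le\dimL\E^\pm_0\le\dimL\E^\pm_\epsilon+\mu(I_\epsilon).
\]
Since $\mu(I_\epsilon)\to0$, the first claim follows. In the finite case, the orthogonal complement of $\bigcup_\epsilon\E^\pm_\epsilon$ in $\Ker_{L^2}D^\pm$ has dimension zero. It vanishes because the trace is faithful.
\end{proof}

\section{Finite propagation speed and the parametrix}\label{s:par}

Let $T$ be one of $T_\pm$, and let $\sgn$ be the corresponding sign function.

\subsection{The inverse on the cylinder}

On the full cylinder $\partial L\times\R$ consider
\[
T_c=\partial_r+B+w_c\sgn(B),\qquad w_c=\chi_{\R\setminus[0,4]},
\]
with domain $\{u\in L^2:\partial_ru,\,Bu\in L^2\}$. This operator agrees with $T$ for $r\ge0$, and with $D^+$ for $0\le r\le4$. For real $\lambda$, the ordinary differential operator $\partial_r+\lambda+w_c\sgn\lambda$ has no $L^2$ kernel. Its inverse has the kernel
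\[
G_\lambda(r,r')=
\begin{cases}
\sgn(\lambda)\exp\Big(-|\lambda||r-r'|-\big|\int_{r'}^rw_c\big|\Big)&\text{if }(r-r')\sgn\lambda>0,\\[2pt]
0&\text{otherwise.}
\end{cases}
\]
We have
\begin{equation}\label{e:G}
|G_\lambda(r,r')|\le e^4e^{-(1+|\lambda|)|r-r'|},
\end{equation}
so $(1+|\lambda|)\|G_\lambda\|$ is bounded. Hence $G=G_B$ is a random operator with range in $\dom T_c$, and it is the two-sided inverse of $T_c$.

\subsection{The trace formula}

For an even Schwartz function $f$ put
\[
F_\lambda(z)=\frac1{2\pi}\int_\R f\big(\sqrt{\xi^2+\lambda^2}\big)e^{iz\xi}\,d\xi,\qquad
\kappa_f(\lambda)=\int_0^\infty e^{-|\lambda|z}F_\lambda(z)\,dz .
\]
The function $F_\lambda$ is even. Hence $\kappa_f(0)=f(0)/2$, and for $\lambda\ne0$ Parseval's formula gives
\[
\kappa_f(\lambda)=\frac12\int_\R f\big(\sqrt{\xi^2+\lambda^2}\big)\,\frac{|\lambda|\,d\xi}{\pi(\xi^2+\lambda^2)} .
\]
This is half the average of $f(\sqrt{\xi^2+\lambda^2})$ against a probability measure, so $|\kappa_f(\lambda)|\le\sup_{|\lambda'|\ge|\lambda|}|f(\lambda')|$.

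Fix a smooth function $\psi(r)$ equal to $1$ for $r\le2$ and to $0$ for $r\ge3$. By the bound just obtained and (A2),
\begin{equation}\label{e:Phi}
\Phi(f)=\int_X\psi\,\str f(D)(x,x)\,dm(x)+\int_\R\sgn(\lambda)\,\kappa_f(\lambda)\,d\mu(\lambda)
\end{equation}
is a continuous linear functional on the even Schwartz functions.

\begin{prop}\label{p:trace}
The kernels of $T$ and $T^*$ have finite dimension. If $f(\lambda)=\int\gamma(z)e^{iz\lambda}dz$, where $\gamma\in C_c^\infty(-1,1)$ is even and $f(0)=1$, then
\[
\indL T=\Phi(f).
\]
\end{prop}

\begin{proof}
\emph{The parametrix.} Put
\[
q(\lambda)=\frac{1-f(\lambda)}\lambda=-i\int\gamma(z)\int_0^ze^{iz'\lambda}\,dz'\,dz .
\]
The operator $q(D)$ is bounded and odd, and $Dq(D)=1-f(D)$. By (A1), both $q(D)$ and $f(D)$ enlarge supports by at most $1$. Choose a smooth $\phi(r)$ equal to $0$ near $r\le0$ and to $1$ for $r\ge1$, and define
\[
Q=q(D)\psi+\phi\,G(1-\psi):\ L^2(L;E^-)\longrightarrow\dom T .
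\]
Sections in the range of $q(D)\psi$ are supported in $X_4$, where $T=D^+$. On the support of $\phi$ we have $T=T_c$. Thus $TQ=(1-f(D))\psi+(1-\psi)+\phi'G(1-\psi)$, that is,
\[
S_-=f(D)\psi-\phi'G(1-\psi).
\]
On $\dom T$ we have $\psi T=D^+\psi-\psi'$ and $(1-\psi)T=T_c(1-\psi)+\psi'$. Therefore
\[
QT=(1-f(D))\psi-q(D)\psi'+(1-\psi)+\phi\,G\psi' .
\]
A section $v=q(D)\psi'u$ is supported in $1\le r\le4$. Hence $T_cv=D^+v=(1-f(D))\psi'u$, and $v=\phi v=\phi\,GT_cv$. This says that $q(D)\psi'=\phi\,G(1-f(D))\psi'$. Substituting, we obtain
\[
S_+=f(D)\psi-\phi\,Gf(D)\psi' .
\]

\emph{The remainders are trace class.} The operators $f(D)\psi$ and $f(D)\psi'$ are unchanged by multiplication on the left by $\chi_{X_4}$, so they are trace class by (A2). It remains to treat $\phi'G(1-\psi)$. The kernel of $\phi'G_\lambda(1-\psi)$ is supported where $0\le r\le1$ and $r'\ge2$. There $G_\lambda(r,r')$ is a function of $r$ times a function of $r'$, so this operator has rank at most one. Its trace norm equals its Hilbert--Schmidt norm, which is $O(e^{-|\lambda|})$ by \eqref{e:G}. By \eqref{e:tensor}, $\phi'G(1-\psi)$ is trace class. Its trace is zero, because $\phi'$ and $1-\psi$ have disjoint supports.

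Lemma \ref{l:At} and (A2) now give the finiteness of both kernels and
\begin{equation}\label{e:almost}
\indL T=\int_X\psi\,\str f(D)(x,x)\,dm-\trL\big(\phi\,Gf(D)\psi'\big).
\end{equation}

\emph{The last trace.} By (A1), $f(D)\psi'=f(D_c)\psi'$, where $D_c$ is the operator \eqref{e:D} on the full cylinder. We have $D_c^2=-\partial_r^2+B^2$, so at the spectral value $\lambda$ the operator $f(D_c)$ is convolution by $F_\lambda$. Finite propagation on the line shows that $F_\lambda$ is supported in $[-1,1]$. By cyclicity, the trace of $\phi\,G_\lambda F_\lambda\psi'$ equals that of the product of the Hilbert--Schmidt operators $\chi_{[2,3]}G_\lambda\chi_{[1,4]}$ and $F_\lambda\psi'$. Since $w_c=0$ on $[1,4]$ and $\int\psi'=-1$, this trace is
\[
\int_2^3\psi'(r)\int_1^4G_\lambda(r,r')F_\lambda(r'-r)\,dr'\,dr
=-\sgn(\lambda)\int_0^\infty e^{-|\lambda|z}F_\lambda(z)\,dz=-\sgn(\lambda)\kappa_f(\lambda).
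\]
Integrate against $\mu$, using \eqref{e:tensor}, and insert the result in \eqref{e:almost}.
\end{proof}

\section{The eta invariant}\label{s:eta}

For $t>0$ put
\[
\eta(t)=\frac1{\sqrt\pi}\int_t^\infty y^{-1/2}\trL\big(Be^{-yB^2}\big)\,dy .
\]
Ramachandran's invariant $\eta_\Lambda(B)$ \cite{Ra}, the value at zero of the continued eta function, is the constant term in the expansion of $\eta(t)$ as $t\to0$. We shall see in Proposition \ref{p:ind} that $\eta(t)$ converges. The invariant is therefore its limit.

\begin{lem}\label{l:eta}
Let $g_t(\lambda)=e^{-t\lambda^2}$. The integral defining $\eta(t)$ converges absolutely, and
\[
\int_\R\sgn_\pm(\lambda)\,\kappa_{g_t}(\lambda)\,d\mu(\lambda)=\tfrac12\big(\eta(t)\pm h\big).
\]
\end{lem}

\begin{proof}
For $f=g_t$ we have $F_\lambda(z)=(4\pi t)^{-1/2}e^{-t\lambda^2-z^2/4t}$. Completing the square gives
\[
\kappa_{g_t}(\lambda)=\frac1{\sqrt\pi}\int_{|\lambda|\sqrt t}^\infty e^{-z^2}dz .
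\]
At $\lambda=0$ this equals $\frac12$. For $\lambda\ne0$, the substitution $z=|\lambda|\sqrt y$ turns it into
\[
\frac1{2\sqrt\pi}\int_t^\infty y^{-1/2}|\lambda|e^{-y\lambda^2}dy.
\]
Since $\kappa_{g_t}$ is $\mu$-integrable, Fubini's theorem gives both assertions.
\end{proof}

\section{The index formula}\label{s:index}

\begin{prop}\label{p:ind}
The function $\eta(t)$ converges as $t\to0$, and
\[
\indL T_\pm=\AS+\tfrac12\big(\eta_\Lambda(B)\pm h\big).
\]
\end{prop}

\begin{proof}
Write $g_t(\lambda)=\int\gamma_t(z)e^{iz\lambda}dz$ with $\gamma_t(z)=(4\pi t)^{-1/2}e^{-z^2/4t}$. Choose an even function $\rho\in C_c^\infty(-1,1)$, nonnegative and equal to $1$ near $0$. Put $f_t(\lambda)=\int\rho(z)\gamma_t(z)e^{iz\lambda}dz$.

As $t\to0$, $(1-\rho)\gamma_t$ tends to zero in the Schwartz space, and hence so does $g_t-f_t$. In particular $f_t(0)\to1$. Proposition \ref{p:trace}, applied to $f_t/f_t(0)$, gives $\Phi(f_t)=f_t(0)\indL T_\pm$. By the continuity of $\Phi$ and Lemma \ref{l:eta},
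\[
\indL T_\pm=\lim_{t\to0}\Phi(g_t)=\lim_{t\to0}\Big[\int_X\psi\,\str e^{-tD^2}(x,x)\,dm+\tfrac12\big(\eta(t)\pm h\big)\Big].
\]
The integral tends to $\AS$ by (A3), because the local index density vanishes on the cylinder. Hence $\eta(t)$ converges as well, and the formula follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Propositions \ref{p:ker} and \ref{p:trace}, the spaces $\E^\pm$ have finite dimension. By Proposition \ref{p:dense}, so do the $L^2$ kernels, and $h^\pm_\Lambda=\dimL\E^\pm-\dimL\E_0^\pm$. Consequently
\begin{align*}
\indtwo(D^+)+h^+_\Lambda&=\dimL\E^+-\dimL\E_0^-=\indL T_+=\AS+\tfrac12\big(\eta_\Lambda(B)+h\big),\\
\indtwo(D^+)-h^-_\Lambda&=\dimL\E_0^+-\dimL\E^-=\indL T_-=\AS+\tfrac12\big(\eta_\Lambda(B)-h\big).
\end{align*}
The average of the two lines is the index formula. Their difference is $h^+_\Lambda+h^-_\Lambda=h$.
\end{proof}

\section{The signature of a foliated manifold with boundary}\label{s:sign}

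From now on the leaves have dimension $4k$. We take $E=\bigwedge T^*\F\otimes\mathbb C$, with $c(v)=v\wedge{}-\iota_v$ and $D=d+d^*$. The grading is the chirality operator $\tau$, which equals $i^{p(p-1)+2k}*$ on $p$-forms. In particular $\tau=*$ in degree $2k$. The local index density is the $\mathrm L$-form \cite{BGV}, so $\AS=\langle\mathrm L(T\F),C_\Lambda\rangle$.

\subsection{The analytic signature}

\begin{dfn}
The analytic signature is $\sigma_{\Lambda,\mathrm{an}}=\indtwo(D^+)$.
\end{dfn}

\begin{prop}\label{p:an}
For the signature operator $h^+_\Lambda=h^-_\Lambda$. Hence
\[
\sigma_{\Lambda,\mathrm{an}}=\langle\mathrm L(T\F),C_\Lambda\rangle+\tfrac12\eta_\Lambda(B).
\]
\end{prop}

\begin{proof}
Let $\rho_n=\rho(r/n)$, where $\rho$ is smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. On compactly supported smooth forms, $\|Dv\|^2=\|dv\|^2+\|d^*v\|^2$ and $d-d^*$ is skew-symmetric. By (A1), both facts extend to $\dom D$.

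Let $s\in\E^\pm$. Then $\rho_ns\in\dom D$. Since $\|s(r)\|$ is bounded,
\[
\|d(\rho_ns)\|^2+\|d^*(\rho_ns)\|^2=\|\rho_n's\|^2=O(1/n).
\]
Therefore $ds=d^*s=0$. It follows that $(d-d^*)(\rho_ns)=\rho_n'\,\hat c\,s$, where $\hat c=dr\wedge{}+\iota_{\partial_r}$ is a self-adjoint involution. For $s,\tilde s\in\E^\pm$, skew-symmetry gives
\[
0=\big\langle(d-d^*)(\rho_ns),\rho_n\tilde s\big\rangle+\big\langle\rho_ns,(d-d^*)(\rho_n\tilde s)\big\rangle
=\int_n^{2n}(\rho_n^2)'\,\langle\hat c\,s(r),\tilde s(r)\rangle\,dr .
\]
Letting $n\to\infty$, we find
\begin{equation}\label{e:iso}
\langle\hat c\,s_\infty,\tilde s_\infty\rangle=0 .
\end{equation}

Let $K^\pm$ be the kernel of $D_Y$ in $L^2(\partial L;E^\pm)$. It is the copy of $\Ker B$ in which the limits $s_\infty$ lie, and it has dimension $h$. The operator $\hat c$ is parallel and anticommutes with every $c(v)$. It therefore commutes with $\tau$, anticommutes with $D_Y$, and preserves $K^\pm$.

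Let $V^\pm\subset K^\pm$ be the closure of $\{s_\infty:s\in\E^\pm\}$. By \eqref{e:rank}, $\dimL V^\pm=\dimL\E^\pm-\dimL\E_0^\pm=h^\pm_\Lambda$. By \eqref{e:iso}, $V^\pm$ is orthogonal to $\hat cV^\pm$, which has the same dimension. Thus $2h^\pm_\Lambda\le h$ for both signs. Since $h^+_\Lambda+h^-_\Lambda=h$, both numbers equal $h/2$. The formula now follows from Theorem \ref{T1}.
\end{proof}

\subsection{Analytic signature $=$ Hodge signature}

Let $\Hh=\Ker_{L^2}D=\bigoplus_p\Hh^p$ be the field of $L^2$ harmonic forms on the leaves of $X$. It has finite dimension by Theorem \ref{T1}. On $\Hh^{2k}$ we have $\int_L\omega\wedge\bar\omega'=\langle\omega,\tau\omega'\rangle$. The positive and negative spaces of this form are thus the $\pm1$ eigenspaces $\Hh^{2k}_\pm$ of $\tau$.

\begin{dfn}
The Hodge signature is $\sigma_{\Lambda,\mathrm{Hodge}}=\dimL\Hh^{2k}_+-\dimL\Hh^{2k}_-$.
\end{dfn}

\begin{prop}\label{p:hodge}
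$\sigma_{\Lambda,\mathrm{Hodge}}=\sigma_{\Lambda,\mathrm{an}}$.
\end{prop}

\begin{proof}
On $\bigoplus_{p\ne2k}\Hh^p$, consider the involution equal to $+1$ for $p<2k$ and to $-1$ for $p>2k$. It anticommutes with $\tau$, so it exchanges the two eigenspaces of $\tau$. Only degree $2k$ contributes to the index.
\end{proof}

\subsection{The de Rham signature}

On $L^0$, let $d_{\mathrm{rel}}$ be the $L^2$ closure of $d$ on the compactly supported smooth forms whose pullback to $\partial L$ vanishes. The reduced relative cohomology
\[
H=\Ker d_{\mathrm{rel}}\big/\,\overline{\ran d_{\mathrm{rel}}}=\bigoplus_pH^p
\]
is a random Hilbert space. The form $\int_{L^0}\omega\wedge\bar\omega'$ descends to $H^{2k}$, as the proof of Lemma \ref{l:j} will show. It is represented there by a self-adjoint random operator $A$. Let $W_+$ and $W_-$ be the spectral subspaces of $A$ for $(0,\infty)$ and $(-\infty,0)$.

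\begin{dfn}
The de Rham signature is $\sigma_{\Lambda,\mathrm{dR}}=\dimL W_+-\dimL W_-$.
\end{dfn}

Write $e$ for extension by zero from $L^0$ to $L$, and $P$ for the orthogonal projection onto $\Hh$.

\begin{lem}\label{l:j}
The map $\omega\mapsto Pe\omega$ induces a random operator $j:H\to\Hh$ that preserves degrees. In degree $2k$ we have $A=j^*\tau j$.
\end{lem}

\begin{proof}
Let $\omega$ be smooth and compactly supported on $L^0$, with vanishing pullback to $\partial L$. Stokes' theorem gives $d(e\omega)=e(d\omega)$ in the sense of distributions. By closure, this holds on all of $\dom d_{\mathrm{rel}}$.

Put $\mathcal B=\overline{dC_c^\infty(L)}$. By (A4), $e$ maps $\Ker d_{\mathrm{rel}}$ into $\Hh\oplus\mathcal B$, and it maps $\overline{\ran d_{\mathrm{rel}}}$ into $\mathcal B$. Hence $j$ is well defined, with $\|j\|\le1$. An element of $\mathcal B$ has zero wedge pairing with every closed $L^2$ form. So for $\omega,\omega'\in\Ker d_{\mathrm{rel}}$ of degree $2k$,
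\[
\int_{L^0}\omega\wedge\bar\omega'=\int_Le\omega\wedge\overline{e\omega'}
=\int_LPe\omega\wedge\overline{Pe\omega'}=\langle j[\omega],\tau j[\omega']\rangle .\qedhere
\]
\end{proof}

\subsection{De Rham signature $=$ Hodge signature}

\begin{lem}\label{l:range}
For almost every leaf, $j$ has dense range.
\end{lem}

\begin{proof}
By Proposition \ref{p:dense}, it suffices to show that every $s\in\E_\epsilon^\pm$, with $\epsilon>0$, lies in the range of $j$. Such an $s$ is a closed form, and $\|s(r)\|\le Ce^{-\epsilon r}$ for $r\ge-2\ell$. Write $s=\alpha(r)+dr\wedge\beta(r)$, with $\alpha$ and $\beta$ tangential, and put
\[
\zeta(r)=-\int_r^\infty\beta(r')\,dr' .
\]
Then $\zeta$ decays exponentially, so it is square integrable on $\{r\ge-2\ell\}$. The equation $ds=0$ gives $\partial_r\alpha=d_Y\beta$, where $d_Y$ is the differential of $\partial L$. Integrating, we get $d_Y\zeta=\alpha$ in the sense of distributions. Hence $d\zeta=s$ for $r>-2\ell$.

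Choose a smooth $\rho(r)$ equal to $0$ for $r\le-2\ell$ and to $1$ for $r\ge-\ell$, and set
\[
\omega=s-d(\rho\zeta).
\]
This is a closed $L^2$ form that vanishes for $r\ge-\ell$. Both $\rho\zeta$ and $d(\rho\zeta)$ are in $L^2$, so $P\omega=s$ by (A4).

It remains to check that $\omega|_{L^0}\in\Ker d_{\mathrm{rel}}$. By (A4), there are $\omega_n\in C_c^\infty(L)$ with $\omega_n\to\omega$ and $d\omega_n\to0$ in $L^2$. Choose a smooth $\tilde\rho(r)$ equal to $1$ for $r\le-\ell$ and to $0$ for $r\ge-\ell/2$. The forms $\tilde\rho\,\omega_n$ are supported in the interior of $L^0$. They converge to $\omega$, and $d(\tilde\rho\,\omega_n)\to d\tilde\rho\wedge\omega=0$. Thus $\omega$ defines a class in $H$, and $j[\omega]=s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Restrict $j$ to degree $2k$, where it still has dense range. Let $P_\pm$ be the projections of $\Hh^{2k}$ onto $\Hh^{2k}_\pm$. For nonzero $v\in W_\pm$, Lemma \ref{l:j} gives
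\[
0<\pm\langle Av,v\rangle=\|P_\pm jv\|^2-\|P_\mp jv\|^2 .
\]
So $P_\pm j$ is injective on $W_\pm$, and
\begin{equation}\label{e:ineq}
\dimL W_\pm\le\dimL\Hh^{2k}_\pm<\infty .
\end{equation}
By Lemma \ref{l:range}, $j^*$ is injective. Hence $\Ker A=\Ker(j^*\tau j)=\Ker j$, and \eqref{e:rank} gives
\[
\dimL W_++\dimL W_-=\dimL(\Ker j)^\perp=\dimL\Hh^{2k}=\dimL\Hh^{2k}_++\dimL\Hh^{2k}_- .
\]
Both inequalities \eqref{e:ineq} are therefore equalities, and $\sigma_{\Lambda,\mathrm{dR}}=\sigma_{\Lambda,\mathrm{Hodge}}$. Propositions \ref{p:hodge} and \ref{p:an} give the remaining equalities.
\end{proof}

\appendix
\section{Analysis on manifolds with bounded geometry}

These are the standard results used above. They concern manifolds without boundary. The constants are uniform over the leaves because $X$ is covered by finitely many foliation charts and their translates in $r$.

\medskip
\noindent{\bf (A1) Self-adjointness and finite propagation} \cite{Ch,CGT}.
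A Dirac operator $D$ on a complete manifold is essentially self-adjoint on compactly supported smooth sections. Its domain therefore consists of all $u\in L^2$ with $Du\in L^2$ in the sense of distributions. The section $e^{izD}u$ is supported within distance $|z|$ of the support of $u$, and it depends only on the restriction of $D$ to a neighbourhood of that region.

\medskip
\noindent{\bf (A2) Kernel bounds} \cite{Roe,MS}.
Put $\|g\|_N=\sup_\lambda(1+\lambda^2)^N|g(\lambda)|$. For $N$ large, the Sobolev inequality and the interior elliptic estimate on a plaque give $|u(x)|\le C\|(1+D^2)^Nu\|$. Hence, for every Borel function $g$ with $\|g\|_N<\infty$,
\[
\int_{L_x}|g(D)(x,y)|^2dy\le C\|g\|_N^2 .
\]
By \eqref{e:HS}, $\chi_1g(D)$ is then $\Lambda$-Hilbert--Schmidt for every bounded compactly supported function $\chi_1$.

Let $g$ be a Schwartz function, and factor it as the product of $(1+\lambda^2)^{-N}$ and $(1+\lambda^2)^Ng$. This shows that $|g(D)(x,x)|\le C\|g\|_{2N}$. It also shows that $\chi_1g(D)\chi_2$ is $\Lambda$-trace class for any two bounded compactly supported functions $\chi_1,\chi_2$. By polarization of \eqref{e:HS}, its supertrace is
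\[
\int_X\chi_1\chi_2\,\str g(D)(x,x)\,dm(x).
\]
The same estimates hold for $B$. As $Y$ is compact, they give $\int(1+\lambda^2)^{-2N}d\mu<\infty$.

\medskip
\noindent{\bf (A3) The local index theorem} \cite[Chapter 4]{BGV}, with uniformity as in \cite{Roe,MS}.
As $t\to0$, the form $\str e^{-tD^2}(x,x)\,d\mathrm{vol}$ converges to the top degree part of $\hat A(T\F)\Ch(E/S)$, uniformly on compact subsets of $X$.

\medskip
\noindent{\bf (A4) Forms on a complete manifold} \cite{Ga,Ca}.
If $\omega$ and $d\omega$ are in $L^2$, there are $\omega_n\in C_c^\infty$ with $\omega_n\to\omega$ and $d\omega_n\to d\omega$ in $L^2$. The $L^2$ harmonic forms are closed and coclosed. The space of closed $L^2$ forms is the orthogonal sum $\Hh\oplus\overline{dC_c^\infty}$.

\end{document}
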